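\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\inn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}
\title[A short proof for the $p$-frame potential]{The minimizers of the $p$-frame potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frame potential, regular simplex, convexity}

\begin{abstract}
The $p$-frame potential of unit vectors $\vx_1,\ldots,\vx_N\in\R^d$ is the sum $\sum_{i\neq j}|\inn{\vx_i,\vx_j}|^p$. For $N=d+1$ and $0<p<2$, Xu and Xu determined all its minimizers, which settled a conjecture of Chen, Gonzales, Goodman, Kang and Okoudjou. We give a short, self-contained proof of their theorem, including all cases of equality. The long analysis of critical points in the original proof is replaced by one observation: for $1<\alpha\leq 2$, the sum $\sum_{i\neq j}z_i^\alpha z_j^\alpha$ is strictly convex in the product of two positive variables whose sum is held fixed.
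\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $p$-frame potential}

A standard way to spread $N$ lines through the origin of $\R^d$ is to minimize an energy that penalizes small angles. Write $S(N,d)$ for the collection of all families $X=\{\vx_i\}_{i=1}^N$ of unit vectors in $\R^d$, with repetitions allowed. For $p>0$, the {\em $p$-frame potential} of such a family is
\[
\FP_{p,N,d}(X):=\sum_{i\neq j}|\inn{\vx_i,\vx_j}|^p ,
\]
where sums over $i\neq j$ always run over ordered pairs. Reordering the vectors, changing their signs, and applying one orthogonal map to all of them leave the potential unchanged. We identify families that differ by these operations.

The minimum is zero when $N\leq d$. This note concerns the first nontrivial case, $N=d+1$, for which we abbreviate $\FP_{p,d+1,d}$ to $\FP_p$.

\subsection{Related work}

For $p=2$ and $N\geq d$, the minimizers are the unit-norm tight frames \cite{BF}. For $p>2$, they are the equiangular tight frames whenever these exist \cite{EO}. Hence, when $N=d+1$, the regular simplex is optimal for every $p\geq2$.

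Below $p=2$, smaller simplices compete with it. For $1\leq k\leq d$, let $L_k^d\in S(d+1,d)$ consist of the $k+1$ vertices of a centered regular simplex in a $k$-dimensional subspace, together with an orthonormal basis of the orthogonal complement. Its inner products for $i\neq j$ are
\begin{equation}\label{gram}
\inn{\vx_i,\vx_j}=
\begin{cases}
-1/k & \text{if } i,j\leq k+1,\\
0 & \text{otherwise},
\end{cases}
\end{equation}
so its potential is
\[
c_k(p):=\FP_p(L_k^d)=(k+1)k^{1-p}.
\]
Chen, Gonzales, Goodman, Kang and Okoudjou \cite{Chen} conjectured that, for each $p\in(0,2)$, one of these {\em lifted equiangular tight frames} is a minimizer. The case $d=2$ was known from the work of Ehler and Okoudjou \cite{EO}. Glazyrin and Park \cite{GP} proved the conjecture for $p\leq 2(\frac{\ln3}{\ln2}-1)$, using the null space of the Gram matrix in the manner of Bukh and Cox \cite{BC}.

Xu and Xu \cite{XX} proved the whole conjecture and found all the minimizers. Theirs is the only complete proof that we know of. It begins with a brief application of H\"older's inequality, which leads to the problem of maximizing $\sum_{i\neq j}z_i^\alpha z_j^\alpha$ over a simplex. Most of \cite{XX} is spent on this problem. The solution takes four auxiliary lemmas. It uses the Karush--Kuhn--Tucker conditions, a case-by-case study of the critical points with two distinct coordinate values, a second-variation computation, and an induction on $d$.

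\subsection{Our contributions}

We give a much shorter proof of the main theorem of \cite{XX}.

\begin{theorem}[Xu and Xu]\label{T1}
Let $d\geq2$. Put $p_0:=0$, $p_d:=2$, and
\[
p_k:=\frac{\ln(k+2)-\ln k}{\ln(k+1)-\ln k},\qquad 1\leq k\leq d-1.
\]
The following statements hold for every $X\in S(d+1,d)$.
\begin{enumerate}[{\rm (i)}]
\item If $1\leq k\leq d$ and $p_{k-1}<p<p_k$, then $\FP_p(X)\geq(k+1)k^{1-p}$, with equality exactly when $X=L_k^d$.
\item If $1\leq k\leq d-1$ and $p=p_k$, then $\FP_p(X)\geq(k+1)k^{1-p}$, with equality exactly when $X=L_k^d$ or $X=L_{k+1}^d$.
\end{enumerate}
\end{theorem}

We keep the H\"older step of \cite{XX}, as well as the standard use of monotonicity in $p$ (see \cite{GP,XX}). What is new is the treatment of the maximization problem. Only the exponents $1<\alpha\leq2$ are needed, and for these a single convexity argument in two coordinates shows that every maximizer is constant on its support. This one paragraph replaces the four auxiliary lemmas and the induction.

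The argument combines two classical devices. The first is to fix the sum of two variables and vary their product. It is usually applied to symmetric multi-affine functions, which are affine in that product, as in Hoeffding's work \cite{Ho}. The second is the binomial expansion of $(1+x)^\alpha+(1-x)^\alpha$, familiar from the proof of Clarkson's inequalities \cite{Cl}. No result from the cited papers is used in the proof.

\subsection{Organization}

Section 2 derives Theorem \ref{T1} from Lemma \ref{M}, and Section 3 proves that lemma.

\section{Proof of Theorem \ref{T1}}

Let $\Delta:=\{\vz\in[0,1]^{d+1}: z_1+\cdots+z_{d+1}=1\}$, and for $\vz\in\Delta$ define
\[
M_\alpha(\vz):=\sum_{i\neq j}z_i^\alpha z_j^\alpha .
\]
We need one fact about this function, which is proved in Section 3.

\begin{lemma}\label{M}
Let $1<\alpha\leq2$. If $\vz$ maximizes $M_\alpha$ on $\Delta$, then the nonzero coordinates of $\vz$ are all equal.
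\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
We first compare the candidates $L_k^d$ with each other. For $1\leq k\leq d-1$,
\begin{equation}\label{ratio}
\frac{c_{k+1}(p)}{c_k(p)}=\frac{k+2}{k}\Bigl(\frac{k}{k+1}\Bigr)^{p}=\Bigl(1+\frac1k\Bigr)^{p_k-p}.
\end{equation}
Moreover $p_0<p_1<\cdots<p_d$. Indeed, for $1\leq k\leq d-1$, the number $p_k$ is the value of $\ln(2e^u-1)/u$ at $u=\ln(1+1/k)$. This quotient is strictly decreasing in $u>0$ and less than $2$, because its numerator is strictly concave and has value $0$ and slope $2$ at $u=0$. So, by \eqref{ratio}, for $0<p<2$ the minimum
\[
c(p):=\min_{1\leq k\leq d}c_k(p)
\]
is attained exactly at those $k$ for which $p_{k-1}\leq p\leq p_k$. Since $\FP_p(L_k^d)=c_k(p)$, both (i) and (ii) follow once we show that
\begin{equation}\label{goal}
\FP_p(X)\geq c(p),\quad\text{with equality only if $X=L_k^d$ for some $k$.}
\end{equation}

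\medskip
{\em Case 1: $4/3\leq p<2$.} Put $q:=p/(p-1)$ and $\alpha:=q/2$, so that $1<\alpha\leq2$. The $d+1$ vectors of $X$ are linearly dependent, so $\sum_i y_i\vx_i=0$ for some unit vector $\vy\in\R^{d+1}$. After changing the signs of some $\vx_i$, we may assume that all $y_i\geq0$. Let $\vz:=(y_1^2,\ldots,y_{d+1}^2)\in\Delta$. Expanding $\|\sum_i y_i\vx_i\|^2=0$ and applying H\"older's inequality gives
\begin{equation}\label{holder}
1=-\sum_{i\neq j}\inn{\vx_i,\vx_j}\,y_iy_j\leq \FP_p(X)^{1/p}\,M_\alpha(\vz)^{1/q}.
\end{equation}

The function $M_\alpha$ attains a positive maximum on the compact set $\Delta$, and it vanishes at the vertices. By Lemma \ref{M}, each maximizer therefore has $k+1$ coordinates equal to $1/(k+1)$ and the rest equal to zero, for some $1\leq k\leq d$. At any point of this form, $M_\alpha=k(k+1)^{1-q}$. Since $(p-1)(q-1)=1$, this says that $M_\alpha^{p-1}=1/c_k(p)$. Hence $\max_\Delta M_\alpha^{p-1}=1/c(p)$, and the $p$th power of \eqref{holder} yields
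\begin{equation}\label{chain}
1\leq\FP_p(X)\,M_\alpha(\vz)^{p-1}\leq\frac{\FP_p(X)}{c(p)}.
\end{equation}
This is the inequality in \eqref{goal}.

Suppose that $\FP_p(X)=c(p)$. Then both inequalities in \eqref{chain} are equalities. By the second, $\vz$ maximizes $M_\alpha$. So, after reordering, $y_i=(k+1)^{-1/2}$ for $i\leq k+1$ and $y_i=0$ for $i>k+1$, where $1\leq k\leq d$. By the first, H\"older's inequality in \eqref{holder} is an equality, so there is a constant $\lambda$ with
\[
-\inn{\vx_i,\vx_j}=\lambda\,(y_iy_j)^{q-1}\qquad\text{for all } i\neq j.
\]
Thus $\inn{\vx_i,\vx_j}$ has a common value $-\mu$ for distinct $i,j\leq k+1$, and it vanishes for all other $i\neq j$. The identity on the left of \eqref{holder} now reads $1=k\mu$, which gives \eqref{gram}. A Gram matrix determines its vectors up to an orthogonal map, so $X=L_k^d$.

\medskip
{\em Case 2: $0<p<4/3$.} As $2^4<3^3$, we have $4/3<\ln3/\ln2=p_1$, and hence $c(p)=c(4/3)=2$. Because $|\inn{\vx_i,\vx_j}|\leq1$, Case 1 gives
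\[
\FP_p(X)\geq\FP_{4/3}(X)\geq2 .
\]
If $\FP_p(X)=2$, then $\FP_{4/3}(X)=2$, and Case 1 shows that $X=L_k^d$ for some $k$. This proves \eqref{goal}.
\end{proof}

\begin{remark}
Xu and Xu point out that the theorem also holds in $\C^d$. The proof above covers that case, with phases in place of signs and unitary maps in place of orthogonal ones.
\end{remark}

\section{Proof of Lemma \ref{M}}

\begin{proof}[Proof of Lemma \ref{M}]
Suppose that a maximizer $\vz$ has two unequal nonzero coordinates, say $z_1>z_2>0$. Put $m:=(z_1+z_2)/2$ and consider the points
\[
\vz(t):=\bigl(m(1+\sqrt t),\ m(1-\sqrt t),\ z_3,\ldots,z_{d+1}\bigr)\in\Delta,\qquad 0<t<1.
\]
Then $\vz=\vz(t_0)$, where $t_0=(z_1-z_2)^2/(z_1+z_2)^2\in(0,1)$. Let $B:=\sum_{i\geq3}z_i^\alpha\geq0$, and let $C$ be the sum of the terms of $M_\alpha(\vz)$ that involve neither $z_1$ nor $z_2$. By the binomial series,
\begin{align*}
M_\alpha(\vz(t))
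&=2m^{2\alpha}(1-t)^\alpha+2Bm^\alpha\bigl((1+\sqrt t)^\alpha+(1-\sqrt t)^\alpha\bigr)+C\\
&=2m^{2\alpha}(1-t)^\alpha+4Bm^\alpha\sum_{n=0}^\infty\binom{\alpha}{2n}t^n+C .
\end{align*}
The first term is strictly convex in $t$, since $\alpha>1$. The power series is convex on $(0,1)$, since $1<\alpha\leq2$ gives
\[
\binom{\alpha}{2n}=\frac{\alpha(\alpha-1)}{(2n)!}\prod_{r=2}^{2n-1}(r-\alpha)\geq0\qquad(n\geq1).
\]
Here we have reversed the signs of $2n-2$ factors, an even number. So $t\mapsto M_\alpha(\vz(t))$ is strictly convex on $(0,1)$, and it cannot have a maximum at the interior point $t_0$. This contradicts the choice of $\vz$.
\end{proof}

\end{document}
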